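# Quantum confinement at characteristic points via Hardy inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp criterion for the essential self-adjointness of a sub-Laplacian whose measure or potential blows up along a smooth hypersurface. It holds on complete sub-Riemannian manifolds of any dimension and step, with no assumption on the characteristic set. Applied to Popp's measure, it removes the non-characteristic hypothesis from the self-adjointness theorems of Prandi–Rizzi–Seri and Franceschi–Prandi–Rizzi. Applied to a bounded smooth domain in a stratified group, it gives the threshold $3/4$ for the potential $|\nabla_Hd|^2/d^2$. We also show that the other conclusion of those theorems, discreteness of the spectrum, can fail when characteristic points are present.

## 1. Introduction

It is classical that $-\partial_t^2+c/t^2$ is essentially self-adjoint on $C_c^\infty(0,\infty)$ exactly when $c\ge 3/4$. A singular measure can have the same effect: for $k\geq0$, the Laplacian of the measure $t^{-k}dt$ is essentially self-adjoint exactly when $k\ge1$. In both cases a quantum particle stays in the half-line without any boundary condition, and one speaks of quantum confinement.

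Singular measures arise naturally in sub-Riemannian geometry. The intrinsic measure, Popp's measure, is smooth where the structure is equiregular and blows up on the remaining set $Z$. The simplest examples are the almost-Riemannian structures. These are generated by $n$ vector fields on an $n$-manifold, and $Z$ is the set where the fields are linearly dependent.

Boscain and Laurent [BL13] proved confinement for compact orientable almost-Riemannian surfaces of step two. They conjectured it for general structures that are singular on a hypersurface. Prandi, Rizzi and Seri [PRS18] treated almost-Riemannian structures in every dimension, and Franceschi, Prandi and Rizzi [FPR20] treated general sub-Riemannian ones. The last two theorems require $Z$ to be compact and to satisfy two conditions:

- **(a)** Popp's measure is locally $|t|^{-k}$ times a smooth positive measure, where $t$ is a defining function of $Z$ and $k\ge1$.
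- **(b)** $Z$ has no characteristic (or tangency) points, that is, no points where every horizontal vector is tangent to $Z$.

Characteristic points cannot in general be removed by perturbing the structure. It was already suggested in [BL13] that their exclusion is only technical. The difficulties they cause are discussed in [FPR], and related questions are studied in [Be21, BQ23]. The proofs in [PRS18, FPR20] rest on a Hardy inequality for the Carnot–Carathéodory distance to $Z$. They need this distance to be $C^2$ in a collar of $Z$, which is where (b) enters.

The purpose of this article is to remove (b) altogether. We start from the approach of Barbatis, Chatzakou and Tertikas [BCT25] to geometric Hardy inequalities, which builds on the vector field method of [BFT04]. There the intrinsic distance may be replaced by another function $d$, such as the Euclidean distance. The Hardy weight is then $|\nabla_Hd|^2/d^2$, which vanishes along with $\nabla_Hd$, and the inequality is governed by the sign of $\Delta_Hd$. They prove that $\Delta_Hd\le0$ for bounded convex domains in groups of step two and for certain tori.

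We apply this method to a defining function $t$. Since its sub-Laplacian has no sign, an error of order $1/t$ remains. Near a characteristic point the error can dominate the Hardy weight. We show that the inequality nevertheless forces a weighted boundary trace of an $L^2$ solution to vanish. We then show, by smoothing the solution in the inward direction only, that this trace is the sole obstruction to confinement.

Let $M$ be a connected manifold of dimension $n\ge2$ with a complete sub-Riemannian structure. It is given locally by smooth vector fields $X_1,\dots,X_m$ satisfying Hörmander's condition, and $\nabla_H=(X_1,\dots,X_m)$. Let $Z\subset M$ be a smooth embedded hypersurface, closed as a subset, and let $\Omega$ be a union of components of $M\setminus Z$. Given a smooth positive measure $\omega$ and a smooth function $V\ge0$ on $\Omega$, we consider in $L^2(\Omega,\omega)$ the operator
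$$
H=-\Delta_\omega+V,\qquad \Delta_\omega=\operatorname{div}_\omega\nabla_H,\qquad D(H)=C_c^\infty(\Omega).
$$
Below, $t$ is a local submersion with $Z=\{t=0\}$, and $\mu$ is a local measure that is smooth and positive across $Z$.

**Theorem A.** *(i) Assume that near each point of $\partial\Omega$ we have*
$$
\omega=w(|t|)\,\mu,\qquad V\ge c\,\frac{|\nabla_Ht|^2}{t^2},
$$
*where $s^kw(s)$ is smooth, positive and non-increasing for small $s>0$, and the constants $k,c\ge0$ satisfy*
$$
(k+1)^2+4c\ge4. \tag{1}
$$
*Then $H$ is essentially self-adjoint.*

*(ii) Assume that near some point of $\partial\Omega$ we have $\omega=|t|^{-k}\mu$ and $V=c|\nabla_Ht|^2/t^2$, where $k,c\ge0$ violate (1). Then $H$ is not essentially self-adjoint.*

The threshold is therefore the one-dimensional one, whatever the characteristic set. Neither compactness nor genericity is assumed. The case $c=0$ gives the following.

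**Theorem B.** *Suppose that the structure is equiregular outside $Z$ and satisfies (a). Then the intrinsic sub-Laplacian is essentially self-adjoint on $M\setminus Z$ and on each of its components. In particular this holds for the Laplace–Beltrami operator of any complete almost-Riemannian structure for which, near each point of $Z$, $\det(X_1,\dots,X_n)=\pm t^k$ with $k\in\mathbb N$.*

The case $k=0$ concerns the Hardy potential of [BCT25].

**Theorem C.** *Let $\Omega$ be a bounded smooth domain in a stratified group, let $d$ be the Euclidean distance to $\partial\Omega$, and let $c\ge0$. Then $-\Delta_H+c|\nabla_Hd|^2/d^2$ is essentially self-adjoint on $C_c^\infty(\Omega)$ if and only if $c\ge3/4$.*

Under (a) and (b), the operator has compact resolvent when $M$ is compact [PRS18, FPR20]. For this conclusion (b) cannot be removed. The same example shows that no Hardy inequality for the Carnot–Carathéodory distance $d_\rho$ to $Z$ could prove Theorem B.

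**Theorem D.** *There is a real-analytic almost-Riemannian structure on the two-dimensional torus that satisfies (a) and for which $0$ lies in the essential spectrum of the Laplace–Beltrami operator. Moreover, there are no constants $\alpha,C>0$ such that*
$$
\int|\nabla_Hv|^2d\omega+C\int v^2d\omega\ge\alpha\int\frac{v^2}{d_\rho^2}\,d\omega,\qquad v\in C_c^\infty(M\setminus Z).
$$

We do not treat singular sets that are not smooth hypersurfaces. Example 2 shows that confinement can fail for such sets already in dimension three.

## 2. Two general results on a half-space

In this section points of $\mathbb R^n$ are written $(t,x)\in\mathbb R\times\mathbb R^{n-1}$. We fix a bounded open set $O$ and put $O_+=O\cap\{t>0\}$. The fields $X_1,\dots,X_m$ are smooth near $\overline O$, and Hörmander's condition is not needed.

We take $d\omega=w(t)\,dt\,dx$, where $w$ is smooth, positive and non-increasing on $(0,\infty)$, and constant for large $t$. We set $\kappa=-w'/w\ge0$. If $\Delta_0$ is the sub-Laplacian of Lebesgue measure, then
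$$
\Delta_\omega=\Delta_0-\kappa\,\nabla_Ht\cdot\nabla_H .
$$
Lipschitz continuity is meant in the Euclidean sense.

The following is the computation behind [BCT25, Theorem 1(a)], with a weight added.

**Lemma 1.** *Assume that $t\kappa\ge k\ge0$ in $O_+$. For every Lipschitz function $v$ with compact support in $O_+$,*
$$
\int|\nabla_Hv|^2d\omega\ge\frac{(k+1)^2}{4}\int\frac{|\nabla_Ht|^2}{t^2}v^2d\omega-\frac{k+1}{2}\int\frac{\Delta_0t}{t}v^2d\omega. \tag{2}
$$

*Proof.* For a smooth horizontal field $T$, expanding $\int|\nabla_Hv+vT|^2d\omega\ge0$ gives
$$
\int|\nabla_Hv|^2d\omega\ge\int(\operatorname{div}_\omega T-|T|^2)\,v^2d\omega .
$$
For $T=-\beta\,\nabla_Ht/t$ we have
$$
\operatorname{div}_\omega T-|T|^2=\big(\beta(1+t\kappa)-\beta^2\big)\frac{|\nabla_Ht|^2}{t^2}-\beta\,\frac{\Delta_0t}{t}.
$$
Take $\beta=(k+1)/2$. ∎

For the rest of the section we fix a smooth function $u\ge0$ in $L^2(O_+,\omega)$ and a function $0\le\eta\in C_c^\infty(O)$. We define the weighted trace
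$$
F(s)=w(s)\int_{\mathbb R^{n-1}}\big(\eta^2|\nabla_Ht|^2u^2\big)(s,x)\,dx,\qquad s>0.
$$
Constants $C$ may depend on these data, but never on the parameters $\rho,\epsilon,h$.

The first result uses Agmon-type cut-offs, as in [NN09, CT10, PRS18]. The weight $\sqrt t$ is chosen to neutralize the last term of (2).

**Proposition 2.** *Assume that $k,c\geq0$ satisfy (1), and that in $O_+$ we have $t\kappa\ge k$ and $\Delta_\omega u\ge c|\nabla_Ht|^2u/t^2$. Then $\int_0^1F(s)\,ds/s<\infty$. In particular $\liminf_{s\to0}F(s)=0$.*

*Proof.* Let $\chi$ be Lipschitz with compact support in $O_+$. Testing the differential inequality with $\chi^2u$ gives
$$
\int|\nabla_H(\chi u)|^2d\omega+c\int\frac{|\nabla_Ht|^2}{t^2}\chi^2u^2d\omega\le\int|\nabla_H\chi|^2u^2d\omega .
$$
By (1), (2) and the boundedness of $\Delta_0t$,
$$
\int\Big(\frac{|\nabla_Ht|^2}{t^2}\chi^2-|\nabla_H\chi|^2\Big)u^2d\omega\le C\int\frac{\chi^2}{t}u^2d\omega. \tag{3}
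$$
For $0<2\rho<\epsilon<1$ we choose $\chi=\eta\,\phi(t)$, where
$$
\phi(t)=\begin{cases}0,&t\le\rho,\\ 2(t-\rho)/\sqrt\epsilon,&\rho\le t\le2\rho,\\ t/\sqrt\epsilon,&2\rho\le t\le\epsilon,\\ \sqrt t,&t\ge\epsilon.\end{cases}
$$
Then $\phi^2\le t$ and $0\le\phi\phi'\le2$. Hence $\chi^2/t\le C$ and $|\nabla_H\chi|^2\le\eta^2\phi'^2|\nabla_Ht|^2+C$, so (3) yields
$$
\int_0^\infty\Big(\frac{\phi(s)^2}{s^2}-\phi'(s)^2\Big)F(s)\,ds\le C.
$$
The expression in brackets equals $3/(4s)$ for $s>\epsilon$, vanishes on $(2\rho,\epsilon)$, and is at least $-4/\epsilon$ on $(0,2\rho)$. Therefore
$$
\frac34\int_\epsilon^\infty\frac{F(s)}{s}\,ds\le C+\frac4\epsilon\int_0^{2\rho}F(s)\,ds .
$$
The function $F$ is integrable because $u\in L^2(O_+,\omega)$. Let first $\rho\to0$ and then $\epsilon\to0$. ∎

Since $F$ carries the factor $|\nabla_Ht|^2$, it says little about $u$ near characteristic points. The second result shows that it says enough. Its proof combines Friedrichs' commutator argument with an identity of Rellich type. Inward translations are used in a related way by Savaré [Sa98] for elliptic equations on Lipschitz domains.

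**Proposition 3.** *Assume that $\Delta_\omega u\ge0$ in $O_+$ and that $\liminf_{s\to0}F(s)=0$. Then there are Lipschitz functions $u_j\ge0$, with compact support in $O_+$, such that*
$$
u_j\rightharpoonup\eta u\ \text{ weakly in }L^2(\omega),\qquad \sup_j\int|\nabla_Hu_j|^2d\omega<\infty .
$$

*Proof.* **Step 1. The regularization.** Let $0\le\zeta\in C_c^\infty(O)$ be equal to $1$ near $\operatorname{supp}\eta$, and set $v=\zeta u$. For $h,\epsilon\in(0,1)$ put
$$
P=h\,\partial_t-h^2\Delta_x,
$$
where $\Delta_x$ is the Euclidean Laplacian in $x$. For $t\ge\epsilon$ define
$$
U(t,\cdot)=\frac1h\int_\epsilon^te^{-(t-s)/h}\,e^{h(t-s)\Delta_x}v(s,\cdot)\,ds .
$$
The function $U$ is non-negative and smooth on $\{t\ge\epsilon\}$, and it decays rapidly at infinity with all its derivatives. It satisfies
$$
(1+P)U=v,\qquad\text{and}\qquad U=0,\quad \nabla_xU=0,\quad U_t=v/h\quad\text{on }\{t=\epsilon\}. \tag{4}
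$$

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\{t>\epsilon\},\omega)$, and we set
$$
\|\Phi\|_h^2=\|\Phi\|^2+h^2\|\nabla_x\Phi\|^2+\frac h2\|\sqrt\kappa\,\Phi\|^2 .
$$
For smooth, rapidly decaying $\Phi$, integration by parts gives
$$
(\Phi_t,\Phi)=\frac12\|\sqrt\kappa\,\Phi\|^2-\frac{w(\epsilon)}2\int\Phi(\epsilon,x)^2dx. \tag{5}
$$
Now expand
$$
\|v\|^2=\|U-h^2\Delta_xU\|^2+h^2\|U_t\|^2+2h(U_t,U)+2h^3(\nabla_xU_t,\nabla_xU).
$$
We apply (5) to $U$ and to $\nabla_xU$. The boundary terms vanish by (4), and we obtain
$$
\|U\|_h^2+h^2\|U_t\|^2\le\|v\|^2\le C. \tag{6}
$$
In particular $h\|DU\|\le C$, where $D$ is the full Euclidean gradient.

**Step 2. The energy estimate.** Extended by zero to $\{t<\epsilon\}$, the function $\eta^2U$ is non-negative and Lipschitz, with compact support in $O_+$. Since $\Delta_\omega u\ge0$,
$$
\sum_i\big(X_iu,\,X_i(\eta^2U)\big)\le0 .
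$$
Introduce the compactly supported vector fields $Y_i=\eta X_i$ and the functions
$$
W_i=Y_iU,\qquad G_i=2U\,X_i\eta .
$$
Then $X_i(\eta^2U)=\eta(W_i+G_i)$, and by (4)
$$
\eta X_iu=Y_iv=(1+P)W_i+[Y_i,P]U .
$$
It follows that
$$
\sum_i\Big\{\big((1+P)W_i,W_i\big)+\big((1+P)W_i,G_i\big)+\big([Y_i,P]U,\,W_i+G_i\big)\Big\}\le0. \tag{7}
$$
We treat the three terms in turn.

By (4) we have $W_i=\eta\,(X_it)\,u/h$ on $\{t=\epsilon\}$. Hence (5) gives
$$
\sum_i\big((1+P)W_i,W_i\big)=\sum_i\|W_i\|_h^2-\frac{F(\epsilon)}{2h}. \tag{8}
$$

The function $G_i$ vanishes on $\{t=\epsilon\}$, and $\|G_i\|_h+h\|\partial_tG_i\|\le C$ by (6). Integrating by parts,
$$
\big((1+P)W_i,G_i\big)=(W_i,G_i)+h^2(\nabla_xW_i,\nabla_xG_i)-h(W_i,\partial_tG_i)+h(W_i,\kappa G_i),
$$
and therefore
$$
\big|\big((1+P)W_i,G_i\big)\big|\le C\|W_i\|_h. \tag{9}
$$

Finally, with $\partial_l=\partial/\partial x_l$,
$$
[Y_i,P]=h[Y_i,\partial_t]-h^2\sum_l\big[[Y_i,\partial_l],\partial_l\big]-2h^2\sum_l\partial_l\circ[Y_i,\partial_l].
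$$
Each commutator on the right is a smooth, compactly supported vector field. In the last sum we move $\partial_l$ onto the other factor of the inner product. This produces no further terms, because $w$ does not depend on $x$. Thus
$$
\big|\big([Y_i,P]U,\,W_i+G_i\big)\big|\le Ch\|DU\|\,\|W_i+G_i\|_h\le C\big(\|W_i\|_h+1\big). \tag{10}
$$

Inserting (8)–(10) in (7) and using Young's inequality, we arrive at
$$
\|\eta\,\nabla_HU\|^2\le\sum_i\|W_i\|_h^2\le C+\frac{F(\epsilon)}{h}. \tag{11}
$$

**Step 3. Passage to the limit.** Choose $h_j\to0$ and then $\epsilon_j\to0$ with $F(\epsilon_j)\le h_j$. Let $U_j$ be the corresponding functions, extended by zero, and set $u_j=\eta U_j$. By (6) and (11), both $u_j$ and $\nabla_Hu_j$ are bounded in $L^2(\omega)$. For $g\in C_c^\infty(\{t>0\})$ and large $j$, (4) and (6) give
$$
\int(v-U_j)\,g\,dt\,dx=-\int U_j\,\big(h_jg_t+h_j^2\Delta_xg\big)\,dt\,dx\longrightarrow0 .
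$$
So $u_j\to\eta u$ as distributions, and hence weakly in $L^2(\omega)$. ∎

**Remark 1.** The monotonicity of $w$ gives the favourable sign in (5): moving a function away from the boundary lowers its weighted norm. The term $h\partial_t$ is of first order, so $U$ vanishes on $\{t=\epsilon\}$ and the only boundary contribution is $F(\epsilon)$. Nowhere do we divide by $|\nabla_Ht|$, which is why characteristic points do not matter.

## 3. Essential self-adjointness on sub-Riemannian manifolds

We use three standard facts.

1. A non-negative symmetric operator $H$ is essentially self-adjoint if and only if $\ker(H^*+1)=\{0\}$; see [RS75, Theorem X.26].
2. Distributional solutions of $(-\Delta_\omega+V+1)f=0$ in $\Omega$ are smooth [Hö67].
3. By completeness there are $\chi_j\in C_c^\infty(M)$ with $0\le\chi_j\le1$, $\chi_j\to1$ pointwise and $\sup|\nabla_H\chi_j|\to0$. They are obtained by mollifying cut-offs of the distance from a point; cf. [St86].

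### 3.1. The criterion

*Proof of Theorem A (i).* Let $f\in\ker(H^*+1)$. We may assume that $f$ is real, and it is smooth. As in Kato's inequality, we pass to
$$
u=\sqrt{1+f^2}-1 .
$$
This function is smooth, $0\le u\le|f|$, and
$$
\Delta_\omega u\ge\frac{f\,\Delta_\omega f}{\sqrt{1+f^2}}=(V+1)\frac{f^2}{\sqrt{1+f^2}}\ge(V+1)u. \tag{12}
$$
It suffices to show that $u=0$.

Near a point of $\partial\Omega$ we take $t$ as one coordinate. We can choose the others so that $\mu$ is Lebesgue measure, by replacing $x_1$ with a primitive in $x_1$ of the density of $\mu$. After shrinking the chart, each of the sides $\{t>0\}$ and $\{t<0\}$ is either contained in $\Omega$ or disjoint from it. We may modify $w$ outside the range of $|t|$ so that it is as in Section 2. The monotonicity of $s^kw(s)$ means that $s\kappa(s)\ge k$. By (12), Propositions 2 and 3 therefore apply on each side contained in $\Omega$, with $t$ replaced by $-t$ if necessary.

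Fix $\chi\in C_c^\infty(M)$. Cover its support by finitely many open sets, each of which is either a chart as above or disjoint from $\partial\Omega$. Take subordinate smooth, compactly supported functions $\eta_l\ge0$ whose sum $\theta$ equals $1$ near $\operatorname{supp}\chi$.

In the boundary charts we approximate $\eta_lu$ by Proposition 3. In the other sets $\eta_lu$ already has compact support in $\Omega$. Adding up, we obtain Lipschitz functions $u_j\ge0$ with compact support in $\Omega$ such that $u_j\rightharpoonup\theta u$ and $\nabla_Hu_j$ is bounded in $L^2(\omega)$. Consequently $\nabla_H(\theta u)\in L^2(\omega)$ and $\nabla_Hu_j\rightharpoonup\nabla_H(\theta u)$.

Testing (12) with $\chi^2u_j$ and using $V\ge0$, we get
$$
\int_\Omega\big(\nabla_Hu\cdot\nabla_H(\chi^2u_j)+\chi^2u\,u_j\big)\,d\omega\le0 .
$$
Since $\nabla_Hu$ is square integrable on $\Omega\cap\operatorname{supp}\chi$, we may pass to the limit. The result can be written as
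$$
\int_\Omega\big(|\nabla_H(\chi u)|^2+\chi^2u^2\big)\,d\omega\le\int_\Omega|\nabla_H\chi|^2u^2d\omega .
$$
Taking $\chi=\chi_j$ and letting $j\to\infty$ gives $u=0$. ∎

*Proof of Theorem A (ii).* Non-characteristic points are dense in $Z$. Otherwise all the $X_i$, and so all their commutators, would be tangent to an open part of $Z$. We can therefore work in a chart $O$ around a point $p\in Z$ in which $|\nabla_Ht|$ is bounded away from zero, $O_+\subset\Omega$ and $d\omega=t^{-k}dt\,dx$. If $O$ is small enough, the last term of (2) can be absorbed, and
$$
\int\frac{v^2}{t^2}\,d\omega\le C\int|\nabla_Hv|^2d\omega,\qquad v\in C_c^\infty(O_+). \tag{13}
$$

Set
$$
\nu=\Big(\frac{(k+1)^2}{4}+c\Big)^{1/2}\in\Big[\frac12,1\Big),\qquad\beta=\frac{k+1}{2}-\nu ,
$$
so that $\beta(\beta-1-k)=c$. For $\psi\in C_c^\infty(O)$ we have in $O_+$
$$
(\Delta_\omega-V)(t^\beta\psi)=t^{\beta-1}\big[\beta\psi\,\Delta_0t+(1-2\nu)\nabla_Ht\cdot\nabla_H\psi\big]+t^\beta\Delta_0\psi .
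$$
We choose $\psi$ with $\psi(p)=1$ so that the bracket vanishes on $\{t=0\}$. If $\nu=1/2$, then $k=c=\beta=0$ and the bracket is identically zero. If $\nu>1/2$, we fix $\psi_0\in C_c^\infty(O)$ with $\psi_0(p)=1$ and take $\psi=\psi_0+t\psi_1$, where
$$
\psi_1=-\frac{\beta\psi_0\,\Delta_0t+(1-2\nu)\nabla_Ht\cdot\nabla_H\psi_0}{(1-2\nu)|\nabla_Ht|^2}.
$$

Let $f=t^\beta\psi$ in $O_+$ and $f=0$ elsewhere. Both $f$ and $(\Delta_\omega-V)f$ are $O(t^\beta)$. Since $t^{2\beta-k}=t^{1-2\nu}$ is integrable at $0$, we have $f\in D(H^*)$.

If $H$ were essentially self-adjoint, $f$ would be the limit of a sequence in $C_c^\infty(\Omega)$ in the graph norm, and hence in the form norm. Multiplying this sequence by a cut-off and applying (13) and Fatou's lemma, we would get $f/t\in L^2(\omega)$. This is false, because $t^{-1-2\nu}$ is not integrable at $0$. ∎

### 3.2. The intrinsic sub-Laplacian and stratified groups

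*Proof of Theorem B.* Apply Theorem A (i) with $V=0$, $c=0$ and $w(s)=s^{-k}$, where $k\ge1$. In the almost-Riemannian case the volume form is $|\det(X_1,\dots,X_n)|^{-1}$ times Lebesgue measure in any chart, so (a) holds. ∎

*Proof of Theorem C.* A stratified group is complete, and near each boundary point $d=|t|$ for a smooth defining function $t$. Multiply the potential by a cut-off that equals $1$ near $\partial\Omega$ and is supported in a collar where $d$ is smooth. This changes the potential by a bounded function, which does not affect essential self-adjointness. Both parts of Theorem A now apply with $k=0$, and (1) reads $c\ge3/4$. ∎

**Example 1.** Let $g\in C^\infty(\mathbb R)$ and consider on $\mathbb R^3$ the structure of Martinet type
$$
X_1=\partial_x,\qquad X_2=\partial_y+\Big(xz-\frac{x^3}3-xg(y)\Big)\partial_z .
$$
It is complete, since the coefficient of $\partial_z$ grows linearly in $z$. We have $[X_1,X_2]=t\,\partial_z$ with $t=z-x^2-g(y)$, so Popp's measure is a constant multiple of $|t|^{-1}dx\,dy\,dz$. The characteristic set of $Z=\{t=0\}$ is
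$$
\{(0,y,g(y)):g'(y)=0\}.
$$
It can be a curve, or a Cantor set of positive length. Theorem B applies for every $g$.

## 4. Remarks and counterexamples

*Proof of Theorem D.* On $M=(\mathbb R/2\pi\mathbb Z)^2$ let
$$
t=\sin y+\tfrac12\sin^2x,\qquad X_1=\partial_x,\qquad X_2=t^2\partial_y .
$$
On $Z=\{t=0\}$ we have $\partial_yt=\cos y\ne0$. For fixed $y$, the function $x\mapsto t^2$ is analytic and not identically zero, so Hörmander's condition holds. The Riemannian area is $d\omega=t^{-2}dx\,dy$, so (a) holds with $k=2$. The origin is a characteristic point.

Fix a non-zero $\chi\in C_c^\infty(1,2)$, and $\theta\in C_c^\infty(-2,2)$ with $\theta=1$ on $[-1,1]$. For small $\epsilon>0$ put
$$
L=\epsilon^{1/5},\qquad v_\epsilon(x,y)=\theta(x/L)\,\chi(y/\epsilon).
$$
On the support of $v_\epsilon$ the function $t$ is positive and comparable to $\epsilon+x^2$. Integrating only over $|x|\le\sqrt\epsilon$, we find
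$$
\int v_\epsilon^2\,d\omega\ge C^{-1}\epsilon^{3/2}\epsilon^{-2}=C^{-1}\epsilon^{-1/2}.
$$
On the other hand, $t\le CL^2$ on the support of $v_\epsilon$, and $t\ge L^2/C$ on the support of $\partial_xv_\epsilon$. Hence
$$
\int|\nabla_Hv_\epsilon|^2d\omega=\int\Big(\frac{(\partial_xv_\epsilon)^2}{t^2}+t^2(\partial_yv_\epsilon)^2\Big)dx\,dy\le C\epsilon L\big(L^{-6}+L^4\epsilon^{-2}\big)=2C .
$$
The Rayleigh quotients of $v_\epsilon$ thus tend to zero. For $\epsilon=2^{-j}$ the supports are disjoint, so $0$ belongs to the essential spectrum by the min–max principle. The supports also shrink to a point of $Z$, so $d_\rho\to0$ uniformly on them. This rules out the Hardy inequality in the statement. ∎

The last example shows that some assumption on the singular set is needed in Theorem B.

**Example 2.** On the three-dimensional torus take $X_1=\partial_x$, $X_2=\partial_y$ and $X_3=q\,\partial_z$. Here $q$ is smooth, positive away from the origin, and equal to $r^2+z^2$ near the origin, with $r^2=x^2+y^2$. This is an almost-Riemannian structure with $Z=\{0\}$ and $d\omega=q^{-1}dx\,dy\,dz$. We claim that its Laplace–Beltrami operator is not essentially self-adjoint.

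Let $N=(r^6+9z^2)^{1/6}$ and $f=1/N$. A direct computation gives $f_{rr}-f_r/r+r^4f_{zz}=0$. Near the origin we therefore have
$$
\Delta_\omega f=f_{rr}+\Big(\frac1r-\frac{2r}q\Big)f_r+q^2f_{zz}+2zqf_z=\frac{2z^2}{rq}f_r+z^2(q+r^2)f_{zz}+2zqf_z .
$$
Here $f_r=-r^5N^{-7}$, $|f_z|\le CN^{-4}$ and $|f_{zz}|\le CN^{-7}$, while $|z|\le N^3$ and $r^2\le q\le CN^2$. So $\Delta_\omega f=O(N)$ is bounded.

The volume is finite, and near the origin
$$
\int f^2d\omega\le C\int_0^1z^{-2/3}\log(2/z)\,dz<\infty .
$$
Thus $f$, multiplied by a cut-off equal to $1$ near the origin, belongs to $D(H^*)$. But integrating over $|z|\le r^3$ gives
$$
\int f_r^2\,d\omega\ge C^{-1}\int_0^{r_0}r^{-2}\,dr=\infty .
$$
Every function in the domain of the closure of $H$ has finite energy, and the claim follows.
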